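\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp existence and non-uniqueness for the fully non-linear
Loewner--Nirenberg problem on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez, Li and Nguyen proved that the Loewner--Nirenberg problem
$f(\lambda(-A))=1$, $\lambda(-A)\in\Gamma$, has exactly one viscosity solution
on a smooth bounded Euclidean domain. We study the same problem on compact
Riemannian manifolds with boundary. Without assuming concavity, we show that it
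is solvable on all such manifolds if and only if $(-1,1,\ldots,1)\in\bar\Gamma$.
For $\sigma_k$, this shows that the range $k\le n/2$ of Duncan and Nguyen is
optimal. We also prove that uniqueness always holds for $\sigma_2$, and that it
fails for $\sigma_k$, for a real-analytic metric, whenever $5\le k\le n$ and
$n\ge6$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of
dimension $n\ge3$ with non-empty boundary and interior $M^\circ$. We fix
$\rho\in C^\infty(M)$, positive in $M^\circ$ and equal to the distance to
$\partial M$ near $\partial M$. If $A_g=\frac1{n-2}(\Ric_g-\frac{R_g}{2(n-1)}g)$
is the Schouten tensor, then
\begin{equation}\label{W}
W[u]:=-A_{e^{2u}g}=\nabla^2u-\nabla u\otimes\nabla u+\tfrac12|\nabla u|^2g-A_g .
\end{equation}
Eigenvalues $\lambda(\cdot)$ are taken with respect to $g$.

Let $\Gamma_n=\{\lambda\in\RR^n:\lambda_i>0\ \forall i\}$. Our hypotheses on
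$(f,\Gamma)$ are those of \cite{GLN}:
\begin{align}
&\Gamma\subset\RR^n\text{ is a non-empty open symmetric cone, and }
\Gamma+\Gamma_n\subset\Gamma,\label{H1}\\
&f\in C^0(\bar\Gamma)\text{ is symmetric and homogeneous of positive degree},
\label{H2}\\
&f>0\text{ in }\Gamma,\quad f|_{\partial\Gamma}=0,\quad
f(\lambda+\nu)\ge f(\lambda)\text{ for }\lambda\in\Gamma,\ \nu\in\Gamma_n .
\label{H3}
\end{align}
No convexity, concavity or smoothness is required. Replacing $f$ by a multiple
of a power of $f$, we assume that the degree is one and that
$f(\frac12,\ldots,\frac12)=1$. The problem is to find $u$ with
\begin{equation}\label{Eq}
f(\lambda(W[u]))=e^{2u},\qquad\lambda(W[u])\in\Gamma\qquad\text{in }M^\circ,
\end{equation}
\begin{equation}\label{BC}
u(x)\to+\infty\quad\text{as }x\to\partial M .
\end{equation}
It depends only on the conformal class of $g$. A \emph{solution} always means a
continuous viscosity solution (see Section \ref{S:visc}). The
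\emph{$\sigma_k$ problem} is the case where $f$ is a multiple of
$\sigma_k^{1/k}$ and $\Gamma=\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}$.

The case $k=1$ was solved by Loewner and Nirenberg \cite{LN} on domains and by
Aviles and McOwen \cite{AM} on manifolds. Gonz\'alez, Li and Nguyen
\cite[Theorem 1.1]{GLN} proved that, on a smooth bounded Euclidean domain,
\eqref{Eq}--\eqref{BC} has a unique solution for every $(f,\Gamma)$, that it is
locally Lipschitz, and that $u+\log\rho\to0$ at the boundary. The solution need
not be differentiable \cite{LiNg,LNX}. For recent work on other aspects of the
Euclidean problem, see Sui \cite{Sui} and Wu \cite{Wu}.

On manifolds, the known results depend on the number
\[
\mu_\Gamma=\sup\{t:(-t,1,\ldots,1)\in\Gamma\}\in[0,\infty]
\]
of Li and Nguyen \cite{LiNgJFA}. One has $\mu_{\Gamma_k}=\frac{n-k}k$. For convex
$\Gamma$ and smooth concave $f$, Duncan and Nguyen \cite{DN1,DN2} constructed a
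maximal solution when $\mu_\Gamma>1-\delta$, where $\delta>0$ depends on the
geometry of $(M,g)$. This covers $k\le n/2$. They proved uniqueness when
$(1,0,\ldots,0)\in\Gamma$, which excludes every $k\ge2$. Two questions are left
open in \cite{DN2}: whether solutions exist for smaller $\mu_\Gamma$, and whether
they are unique when $(1,0,\ldots,0)\in\partial\Gamma$. Fang and Gursky
\cite{FG} found topological obstructions to \emph{smooth} solutions. These apply
also to Euclidean domains, so they do not obstruct viscosity solutions, and
\cite{FG} lists the case $k>n/2$ as open.

Our first theorem settles the existence question. Note that $\mu_\Gamma\ge1$ if
and only if $(-1,1,\ldots,1)\in\bar\Gamma$.

\begin{thm}\label{T:exist}
Let $n\ge3$ and let $(f,\Gamma)$ satisfy \eqref{H1}--\eqref{H3}.
\begin{itemize}
\item[i.] If $\mu_\Gamma\ge1$, then \eqref{Eq}--\eqref{BC} has a solution on
every $(M,g)$.
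\item[ii.] If $\mu_\Gamma<1$ and $\Sigma$ is a closed connected hyperbolic
$(n-1)$-manifold, then \eqref{Eq}--\eqref{BC} has a solution on the Riemannian
product $[0,L]\times\Sigma$ if and only if
\[
L<\frac{2\pi}{1-\mu_\Gamma}.
\]
\item[iii.] If $\mu_\Gamma<1$ and $\Gamma$ is convex, then every $M$ carries a
non-empty $C^2$-open set of metrics for which \eqref{Eq} has no subsolution.
\end{itemize}
In particular, the $\sigma_k$ problem is solvable on every $(M,g)$ if and only if
$k\le n/2$.
\end{thm}

For convex $\Gamma$ and smooth concave $f$, statement \emph{i} is due to Duncan
and Nguyen. The manifolds in \emph{ii} are locally conformally flat, so the
existence theorem of \cite{GLN} does not extend even to that class.

\begin{rem}
A remark in the arXiv version of \cite{DN2} asserts, on the basis of a theorem of
Yuan, that the problem is always solvable when $n=3$. Theorem \ref{T:exist} shows
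that this is not so when $\mu_\Gamma<1$. There is no conflict with Yuan's
construction \cite{Yuan} of conformal metrics of negative sectional curvature.
For $n=3$ that condition corresponds to the cone
$\{\lambda_i+\lambda_j>0,\ i\ne j\}$, which has $\mu_\Gamma=1$.
\end{rem}

The next theorem describes the set of solutions on an arbitrary $(M,g)$. Strict
subsolutions are defined in Section \ref{S:visc}; one always exists when
$\mu_\Gamma\ge1$.

\begin{thm}\label{T:struct}
Let $n\ge3$ and let $(f,\Gamma)$ satisfy \eqref{H1}--\eqref{H3}.
\begin{itemize}
\item[i.] Every solution of \eqref{Eq}--\eqref{BC} is locally Lipschitz, has
$\rho|\nabla u|$ bounded, and satisfies $u+\log\rho\to0$ at $\partial M$.
\item[ii.] A solution exists if and only if \eqref{Eq} has a continuous
subsolution in $M^\circ$. In that case there is a solution $u^+$ lying above
every subsolution.
\item[iii.] If there is a strict subsolution, then there is also a solution $u^-$
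lying below every supersolution that satisfies \eqref{BC}.
\end{itemize}
\end{thm}

For concave $f$, a maximal solution was obtained from a subsolution in
\cite{DN2}. We now turn to uniqueness.

\begin{thm}\label{T:uniq}
Let $n\ge3$. Problem \eqref{Eq}--\eqref{BC} has at most one solution in each of
the following cases:
\begin{itemize}
\item[i.] it is the $\sigma_2$ problem, and $(M,g)$ is arbitrary;
\item[ii.] $(f,\Gamma)$ is any pair satisfying \eqref{H1}--\eqref{H3}, and some
metric conformal to $g$ has positive definite Schouten tensor on $M$.
\end{itemize}
\end{thm}

Thus, for $n\ge4$, the $\sigma_2$ problem has exactly one solution on every
$(M,g)$. Also, the closure of a smooth bounded Euclidean domain carries conformal
metrics with $A>0$ and with $A<0$, namely spherical and hyperbolic ones. Both
conditions are $C^2$-open. Hence Theorems \ref{T:struct} and \ref{T:uniq} contain
\cite[Theorem 1.1]{GLN} and extend it to all metrics $C^2$-close to the flat one.

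In general, however, the uniqueness question has a negative answer.

\begin{thm}\label{T:nonuniq}
Let $n\ge6$ and $5\le k\le n$. There is a real-analytic metric on the product
$\bar B^2\times\TT^{n-2}$ of a closed disc and a torus for which the $\sigma_k$
problem has two distinct locally Lipschitz solutions.
\end{thm}

This includes pairs with $k<n/2$, where solutions always exist. We do not decide
uniqueness on general manifolds for $k=3$, $k=4$ or $k=n=5$. For a different
failure of uniqueness, in the Lagrangian mean curvature equation with continuous
phase, see Bhattacharya and Ogden \cite{BO}.

As in \cite{GLN}, solutions come from Perron's method. Since the comparison
principle is false in general, we apply the method to perturbed equations for
which it holds. Approaching \eqref{Eq} from the two sides produces $u^+$ and
$u^-$. In Theorem \ref{T:nonuniq}, these differ because the equation admits a
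cone singularity along the central torus whose slope is a double root of a
certain polynomial.

Section \ref{S:prelim} collects preliminaries. Section \ref{S:apriori} contains
the a-priori estimates and the proof of Theorem \ref{T:struct}. Theorems
\ref{T:exist}, \ref{T:uniq} and \ref{T:nonuniq} are proved in Sections
\ref{S:exist}, \ref{S:uniq} and \ref{S:nonuniq}.

\section{Preliminaries}\label{S:prelim}

\subsection{Viscosity solutions}\label{S:visc}

Extend $f$ by zero outside $\bar\Gamma$ and put $F(W)=f(\lambda(W))$. Then $F$ is
continuous, non-decreasing and positively homogeneous of degree one on all
symmetric forms. For a continuous function $\tau:\RR\to\RR$, possibly constant,
consider
\begin{equation}\tag{$E_\tau$}
F\big(W[u]-\tau(u)g\big)=e^{2u}.
\end{equation}
A real-valued upper semicontinuous $u$ is a \emph{subsolution} if
$F(W[\varphi]-\tau(\varphi)g)\ge e^{2\varphi}$ at every point where a $C^2$
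function $\varphi$ touches $u$ from above. \emph{Supersolutions} are lower
semicontinuous and satisfy the reverse inequality for tests from below. A
solution is both. Equation $(E_0)$ is \eqref{Eq}, and the definition then agrees
with those of \cite{GLN,DN1}. The inequalities extend by continuity to the closed
semijets $\bar J^{2,\pm}$ of \cite{CIL}.

A \emph{strict subsolution} is a continuous subsolution of $(E_\tau)$ in
$M^\circ$ for some constant $\tau>0$. If $u\in C^2(M)$ and
$\lambda(W[u])\in\Gamma$ on $M$, then $u-c$ is a strict subsolution for large
constants $c$.

\subsection{Cones}

From \eqref{H1} we get $\Gamma_n\subset\Gamma$ and
$\bar\Gamma+\Gamma_n\subset\Gamma$. Moreover,
\begin{equation}\label{mu}
(-t,1,\ldots,1)\in\Gamma\iff t<\mu_\Gamma,\qquad
(-t,1,\ldots,1)\notin\bar\Gamma\ \text{ if }t>\mu_\Gamma .
\end{equation}
The first statement follows from openness and monotonicity. For the second,
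suppose that $(-t,1,\ldots,1)\in\bar\Gamma$ and $\mu_\Gamma<t'<t$. For $s>1$
close to $1$ we get $s(-t',1,\ldots,1)\in\bar\Gamma+\Gamma_n\subset\Gamma$, which
is impossible.

We also use a standard property of $\Gamma_k$ (see \cite{CNS}): if
$\lambda(W)\in\Gamma_k$, then the restriction of $W$ to a subspace of codimension
$j<k$ has eigenvalues in $\Gamma_{k-j}$. The same holds for the closed cones.

\subsection{Comparison principle for the perturbed equations}

We recall the doubling of variables on manifolds; compare \cite{AFS}. Let $u$ be
upper and $v$ lower semicontinuous, and suppose that $u(x)-v(y)-\Theta(x,y)$ has
a local maximum at a point $(x,y)$ near which $\Theta$ is smooth. By
\cite[Theorem 3.2]{CIL} in normal coordinates, for every $\epsilon>0$ there are
$(\nabla_x\Theta,X)\in\bar J^{2,+}u(x)$ and
$(-\nabla_y\Theta,Y)\in\bar J^{2,-}v(y)$ with
\begin{equation}\label{sums}
X(\xi,\xi)-Y(\eta,\eta)\le\nabla^2\Theta\big((\xi,\eta),(\xi,\eta)\big)
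+\epsilon(|\xi|^2+|\eta|^2).
\end{equation}
When $d=d(x,y)>0$ is small, we identify $T_xM$ and $T_yM$ by parallel transport
along the minimizing geodesic, and let $e$ be its unit tangent, pointing from $y$
to $x$. Put $z=\xi-\eta$ and $z^\perp=z-\langle z,e\rangle e$. The first
variation formula, and the index lemma applied to the linear interpolation of
$\eta^\perp$ and $\xi^\perp$, give
\begin{equation}\label{dist}
\nabla d(\xi,\eta)=\langle e,z\rangle,\qquad
\nabla^2d\big((\xi,\eta),(\xi,\eta)\big)\le\frac{|z^\perp|^2}{d}
+Cd(|\xi|^2+|\eta|^2),
\end{equation}
where $C$ depends only on a curvature bound.

The next lemma is a form of the comparison principle for strict subsolutions, as
in Harvey and Lawson \cite{HL}.

\begin{lem}\label{L:comp}
Let $\Omega\subset M^\circ$ be open. Let $u$ be a subsolution of $(E_{\tau_1})$
and $v$ a supersolution of $(E_{\tau_2})$ in $\Omega$, where
$\tau_1(s)>\tau_2(t)$ whenever $s>t$. If $\limsup(u-v)\le0$ at each point of
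$\bar\Omega\setminus\Omega$, then $u\le v$ in $\Omega$.
\end{lem}

\begin{proof}
Otherwise $u-v$ attains a positive maximum on a compact set $K\subset\Omega$.
Maximize $u(x)-v(y)-\frac\Lambda2d(x,y)^2$ over pairs in a compact neighbourhood
of $K$. By \cite[Proposition 3.7]{CIL}, along a sequence $\Lambda\to\infty$ we
have $\Lambda d^2\to0$, $x,y\to x_0\in K$, $u(x)\to u(x_0)$ and $v(y)\to v(x_0)$.

The two gradients in \eqref{sums} agree under parallel transport, and taking
$\xi=\eta$ gives $X\le Y+o(1)g$. Let $\mathcal X,\mathcal Y$ be the values of
\eqref{W} on the two jets. The gradient terms cancel, so
$\mathcal X\le\mathcal Y+o(1)g$. For large $\Lambda$ it follows that
$\mathcal X-\tau_1(u(x))g\le\mathcal Y-\tau_2(v(y))g$. Applying $F$ gives
$e^{2u(x)}\le e^{2v(y)}$, a contradiction.
\end{proof}

\section{A-priori estimates and extremal solutions}\label{S:apriori}

In this section $\tau\in C^1(\RR)$ satisfies $|\tau|<1$ and $|\tau'|\le1$.

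\subsection{$C^0$ estimates}

Where $|\nabla\rho|=1$, a function $u=-\log w$ with $w=w(\rho)$ satisfies
\begin{equation}\label{radial}
e^{-2u}\big(W[u]\pm g\big)=\tfrac12w'^2g-ww''\,\nabla\rho\otimes\nabla\rho
-ww'\nabla^2\rho-w^2(A_g\mp g).
\end{equation}

\begin{lem}\label{L:upper}
For each $\kappa\in(0,1)$ there is $\delta>0$, independent of $\tau$, such that
every subsolution of $(E_\tau)$ in $M^\circ$ satisfies $u\le-\log w(\rho)$, where
\[
w(t)=\kappa\Big(t-\frac{t^2}{2\delta}\Big)\ \text{ for }t\le\delta,\qquad
w(t)=\frac{\kappa\delta}2\ \text{ for }t\ge\delta .
\]
In particular, $u+\log\rho\le C$, and $\limsup(u+\log\rho)\le0$ at $\partial M$,
uniformly in $u$ and $\tau$.
\end{lem}

\begin{proof}
For $0<s<\delta$ let $v=-\log w(\rho-s)$ on $\{\rho>s\}$. On $(0,\delta)$ we have
$w''<0$ and $\frac12w'^2-ww''=\frac12\kappa^2$. By \eqref{radial}, for small
$\delta$,
\[
e^{-2v}(W[v]+g)\le(\tfrac12\kappa^2+C\delta)g\le\tfrac12g
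\]
away from $\{\rho=s+\delta\}$. On that hypersurface $v$ is $C^1$ and is constant
on one side. So a test function from below has zero gradient and non-positive
Hessian, and it obeys the same bound. Thus $v$ is a supersolution of $(E_{-1})$
which blows up on $\{\rho=s\}$. Apply Lemma \ref{L:comp} and let $s\to0$.
\end{proof}

\begin{lem}\label{L:lower}
There is $\delta_0>0$ such that, for all $\Lambda\ge1$ and $0\le s\le\delta_0$,
\[
\underline u_{\Lambda,s}=-\log\big((\rho+s)+\Lambda(\rho+s)^{5/4}\big)
\]
is a subsolution of $(E_1)$ in $\{0<\rho<\delta_0\}$. Consequently, every
supersolution $v$ of $(E_\tau)$ with \eqref{BC} satisfies
$\liminf(v+\log\rho)\ge0$ at $\partial M$.
\end{lem}

\begin{proof}
Let $t=\rho+s\le1$, $w=t+\Lambda t^{5/4}$ and $z=w'\ge1+t^{1/4}$. Then $w\le tz$
and $w''=\frac{z-1}{4t}$. By \eqref{radial}, the eigenvalues of
$e^{-2u}(W[u]-g)$ for $u=\underline u_{\Lambda,s}$ are at least
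\[
\tfrac12z^2-\tfrac14z(z-1)-Ctz^2\ge\tfrac12+\tfrac14z(z-1)-Ctz^2
\ge\tfrac12+z^2\big(\tfrac18t^{1/4}-Ct\big).
\]
This is at least $\frac12$ if $\delta_0$ is small. Given $v$, choose $\Lambda$ so
that $\underline u_{\Lambda,0}\le v$ on $\{\rho=\delta_0\}$. Lemma \ref{L:comp}
gives $\underline u_{\Lambda,s}\le v$ in $\{0<\rho<\delta_0\}$ for $s>0$. Now let
$s\to0$.
\end{proof}

\subsection{Gradient estimates}

For smooth solutions, gradient estimates without concavity were proved by Chu, Li
and Li \cite{CLL}. We need a version for viscosity solutions. We obtain it by a
change of unknown and the doubling method of Ishii and Lions \cite{IL}.

\begin{prop}\label{P:lip}
Let $u$ be a solution of $(E_\tau)$ in $M^\circ$ with $|u+\log\rho|\le C_0$ and
$u+\log\rho\to0$ at $\partial M$. Then $u$ is locally Lipschitz and
$|\nabla u|\le C/\rho$ a.e., where $C$ is independent of $\tau$ and depends on
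$u$ only through $C_0$.
\end{prop}

\begin{proof}
The conformally compact metric $\hat g=\rho^{-2}g$ is complete, has positive
injectivity radius, and its curvature is bounded together with its covariant
derivatives. In this proof, $F$, $\nabla$, $d$ and norms refer to $\hat g$. The
function $\hat u=u+\log\rho$ solves
\[
F\big(\nabla^2\hat u-\nabla\hat u\otimes\nabla\hat u
+\tfrac12|\nabla\hat u|^2\hat g-T(x,\hat u)\big)=e^{2\hat u},
\]
where $T(x,s)=A_{\hat g}+\rho^2\tau(s-\log\rho)\hat g$. The tensors $T$,
$\nabla T$ and $\partial_sT$ are bounded independently of $\tau$.

Let $N=e^{C_0}+1$ and $q(s)=N-e^s$, so that $q\ge1$ on $[-C_0,C_0]$. Put
$U=\int_0^{\hat u}ds/q(s)$. Since $q'-q=-N$, division by $q(\hat u)$ gives, in
the viscosity sense,
\begin{equation}\label{Ueq}
F\Big(\nabla^2U-N\nabla U\otimes\nabla U+\tfrac12q(\hat u)|\nabla U|^2\hat g
-\frac{T(x,\hat u)}{q(\hat u)}\Big)=\frac{e^{2\hat u}}{q(\hat u)} .
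\end{equation}
Suppose that $U(x)-U(y)-Ld(x,y)$ has positive supremum for some large $L$. As $U$
is bounded and tends to $0$ at infinity, the supremum is attained at a pair with
$0<d\le C/L$. There,
\[
\Delta:=\hat u(x)-\hat u(y)\ge U(x)-U(y)>Ld,\qquad
q(\hat u(y))-q(\hat u(x))\ge e^{-C_0}\Delta .
\]
By \eqref{sums} and \eqref{dist}, there are jets $(Le,X)$ at $x$ and $(Le,Y)$ at
$y$ with $X-Y\le CLd\,\hat g$. The corresponding arguments
$\mathcal X,\mathcal Y$ of $F$ in \eqref{Ueq} satisfy
\[
\mathcal X-\mathcal Y\le\big(CLd+C(d+\Delta)-\tfrac12e^{-C_0}L^2\Delta\big)\hat g
\le\big(C-\tfrac12e^{-C_0}L^2\big)\Delta\,\hat g\le0
\]
once $L$ is large. This is impossible, because $e^{2s}/q(s)$ is strictly
increasing. Hence $U$, and so $\hat u$, is uniformly Lipschitz for $\hat g$.
\end{proof}

\subsection{Proof of Theorem \ref{T:struct}}

Statement \emph{i} follows from Lemmas \ref{L:upper}, \ref{L:lower} and
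Proposition \ref{P:lip} with $\tau=0$.

For \emph{ii}, a solution is itself a continuous subsolution. Conversely, let
$\underline u$ be a continuous subsolution and take
$\tau_\epsilon(s)=\epsilon(\arctan s-2)<0$. For \emph{iii}, let $\underline u$ be
a strict subsolution and take $\tau_\epsilon(s)=\epsilon(\arctan s+2)>0$. In both
cases $\tau_\epsilon$ is strictly increasing, and $\underline u$ is a subsolution
of $(E_{\tau_\epsilon})$ for small $\epsilon>0$.

Choose $\Lambda$ with $\underline u_{\Lambda,0}<\underline u$ on
$\{\rho=\delta_0\}$, and replace $\underline u$ by
$\max(\underline u,\underline u_{\Lambda,0})$ in $\{\rho<\delta_0\}$. The new
function is still a continuous subsolution of $(E_{\tau_\epsilon})$. Let
$u_\epsilon$ be the supremum of all subsolutions of $(E_{\tau_\epsilon})$ in
$M^\circ$. By Lemma \ref{L:upper} and $u_\epsilon\ge\underline u$, the functions
$u_\epsilon+\log\rho$ are bounded and tend to $0$ at $\partial M$, uniformly in
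$\epsilon$.

By Perron's method \cite[Lemmas 4.2 and 4.4]{CIL}, the upper semicontinuous
envelope of $u_\epsilon$ is a subsolution and its lower semicontinuous envelope
is a supersolution. Lemma \ref{L:comp}, with $\tau_1=\tau_2=\tau_\epsilon$, shows
that the two coincide. So $u_\epsilon$ is a solution of $(E_{\tau_\epsilon})$. By
Proposition \ref{P:lip}, a sequence $u_{\epsilon_j}$ with $\epsilon_j\to0$
converges locally uniformly. By stability of viscosity solutions, the limit
solves \eqref{Eq}--\eqref{BC}. Call it $u^+$ in case \emph{ii} and $u^-$ in case
\emph{iii}.

In case \emph{ii}, every subsolution of \eqref{Eq} is a subsolution of
$(E_{\tau_\epsilon})$, so it lies below $u_\epsilon$ and hence below $u^+$. In
case \emph{iii}, let $v$ be a supersolution of \eqref{Eq} with \eqref{BC}. Lemmas
\ref{L:lower} and \ref{L:comp}, with $\tau_1=\tau_\epsilon$ and $\tau_2=0$, give
$u_\epsilon\le v$. Hence $u^-\le v$. \qed

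\section{Existence and non-existence}\label{S:exist}

Since $M$ is connected and $\partial M\ne\emptyset$, there is
$\phi\in C^\infty(M)$ with no critical point (see e.g.\ \cite[Lemma 2.1]{Yuan}).
Replacing $g$ by $|\nabla\phi|^2g$, one can arrange that $|\nabla\phi|=1$.

\begin{proof}[Proof of Theorem \ref{T:exist} i]
We use the subsolution of Yuan \cite{Yuan}, as refined in \cite{DN2}. Take
$\phi\ge0$ with $|\nabla\phi|=1$, and let $u=e^{N\phi}$ and $s=Nu\ge N\ge1$. Then
\[
W[u]\ge\alpha g+(Ns-s^2)\nabla\phi\otimes\nabla\phi,\qquad
\alpha=\tfrac12s^2-Cs,
\]
with $C$ independent of $N$. The eigenvalues of the right side are
$-\alpha+(N-2C)s,\alpha,\ldots,\alpha$. If $N>2C$, then $\alpha>0$, and this
vector lies in $\Gamma$ by \eqref{mu}. So there is a strict subsolution, and
Theorem \ref{T:struct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist} ii and iii]
Let $(\Sigma^{n-1},h)$ be closed and connected, with scalar curvature
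$-(n-1)(n-2)$ and trace-free Ricci tensor $E$. The product $g=dt^2+h$ has
$A_g=\frac12dt^2-\frac12h+\frac1{n-2}E$. For $a>0$ put
\[
\varphi_a=-\frac1a\log\cos(at),\qquad|t|<\frac\pi{2a}.
\]
Then $\varphi_a'=\tan(at)$ and $\varphi_a''=a(1+\varphi_a'^2)$, so that
\begin{equation}\label{cyl}
2\cos^2(at)\,W[\varphi_a]=-(1-2a)\,dt^2+h-\frac{2\cos^2(at)}{n-2}E .
\end{equation}
Let $a_*=\frac12(1-\mu_\Gamma)\in(0,\frac12]$.

For \emph{ii} we have $E=0$, and we write $M=[-\frac L2,\frac L2]\times\Sigma$.
If $L<\pi/a_*$, choose $a\in(a_*,\pi/L)$. Then $\varphi_a\in C^\infty(M)$, and
$\lambda(W[\varphi_a])\in\Gamma$ by \eqref{cyl} and \eqref{mu}. So a solution
exists by Theorem \ref{T:struct}.

Now let $L\ge\pi/a_*$ and suppose that $u$ is a subsolution. We have
$u\le C-\log\rho$ by Lemma \ref{L:upper}, and $1/a_*\ge2$. Hence
$u-\varphi_{a_*}\to-\infty$ as $|t|\to\pi/(2a_*)$. So $u-\varphi_{a_*}$ attains a
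maximum, and at that point $F(W[\varphi_{a_*}])\ge e^{2u}>0$. But
$\lambda(W[\varphi_{a_*}])$ is a positive multiple of
$(-\mu_\Gamma,1,\ldots,1)\notin\Gamma$, a contradiction.

For \emph{iii}, let $\Sigma$ be a surface of genus two if $n=3$ and the sphere
$\mathbb S^{n-1}$ if $n\ge4$. In the latter case the required metric $h$ exists
because every closed manifold of dimension at least three carries a metric of
constant negative scalar curvature \cite{Aubin,KW}. Fix $0<a<a_*$. Embed
$P=[-\frac\pi{2a},\frac\pi{2a}]\times\Sigma$ in a coordinate ball of $M^\circ$,
and extend the product metric to a metric $g$ on $M$.

The eigenvalue vectors of \eqref{cyl} lie in a compact set of vectors
$(-(1-2a),\lambda')$, where the entries of $\lambda'$ have mean $1$. This set
does not meet $\bar\Gamma$. Otherwise, averaging over permutations of $\lambda'$
would give $(-(1-2a),1,\ldots,1)\in\bar\Gamma$, contrary to \eqref{mu}. A
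$C^2$-small change of $g$ changes $\cos^2(at)\lambda(W[\varphi_a])$ by a
uniformly small amount. So for all metrics $C^2$-close to $g$ we have
$F(W[\varphi_a])=0$ in the interior of $P$. A subsolution $u$ would be bounded
above on $P$, so $u-\varphi_a$ would attain a maximum there. This gives the same
contradiction as before.
\end{proof}

\section{Uniqueness}\label{S:uniq}

Let $u,v$ be solutions of \eqref{Eq}--\eqref{BC}. By Theorem \ref{T:struct}, they
are locally Lipschitz and $u-v\to0$ at $\partial M$. By symmetry it is enough to
show that $u\le v$. From now on we absorb the normalizing constant into the
unknown, so that the $\sigma_k$ equation reads $\sigma_k(W[u])=e^{2ku}$.

\subsection{The $\sigma_2$ problem}

The difficulty is that $\sigma_2^{1/2}$ is not uniformly continuous: an error of
size $d$ in the matrix can change $\sigma_2$ by an amount comparable to $d$ times
the trace. We use a weighted penalization which produces a large gain in the
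direction $e$ while keeping the second derivative in that direction under
control.

\begin{proof}[Proof of Theorem \ref{T:uniq} i]
Suppose that $m=\max(u-v)>0$, and let $K=\{u-v=m\}\Subset M^\circ$. Arrange that
$|\nabla\phi|=1$ as in Section \ref{S:exist}, and that $\max_K\phi=0$. Let
$L\ge1$ be a Lipschitz constant for $u$ and $v$ on a compact neighbourhood
$\mathcal N\subset M^\circ$ of $K$. For $\delta,\theta\in(0,1)$, to be chosen in
this order, put
\begin{gather*}
U=u+20L\phi,\qquad V=v+20L\phi,\qquad a=\delta-\phi,\\
\Theta(x,y)=\Lambda\,a(x)\,d(x,y)^{1+\theta}.
\end{gather*}
Let $(x,y)$ maximize $\Psi=U(x)-V(y)-\Theta(x,y)$ over pairs in
$\mathcal N\cap\{a\ge\delta/2\}$, which is a neighbourhood of $K$. As
$\Lambda\to\infty$, we have $d\to0$ and $x,y$ approach $K$. We always take
$\Lambda$ large depending on $\delta$ and $\theta$, so that in particular
$d\le\delta$. Constants $C,C_1$ are independent of $\delta,\theta,\Lambda$, and
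$o(1)$ refers to $\Lambda\to\infty$.

\medskip
\noindent\emph{Step 1: location of the maximum.}
Take $y_0\in K$ with $\phi(y_0)=0$, and let $x_t$ be its image under the flow of
$\nabla\phi$. For small $t>0$,
\[
\Psi(x_t,y_0)\ge m+19Lt-\Lambda\delta t^{1+\theta},\qquad
\Psi(x,y)\le m+21Ld-\Lambda a(x)d^{1+\theta}.
\]
Now $\max_{t>0}(ct-bt^{1+\theta})=c_\theta(c^{1+\theta}/b)^{1/\theta}$ with
$c_\theta>0$, and the maximizing $t$ tends to $0$ as $b\to\infty$. Hence $d>0$
and
\[
\delta/2\le a(x)\le(21/19)^{1+\theta}\delta\le2\delta .
\]
Put $\ell=(1+\theta)\Theta/d$ and $\omega=\nabla\phi(x)$. Then
$-\nabla_y\Theta=\ell e$ and $\nabla_x\Theta=\ell e-(\Theta/a)\omega$. The
Lipschitz bound for $v$ gives $|\ell e-20L\nabla\phi(y)|\le L$. Therefore
\begin{equation}\label{step1}
19L\le\ell\le21L,\qquad|e-\omega|\le\tfrac18,\qquad
|\nabla_x\Theta+\nabla_y\Theta|\le Cd/\delta .
\end{equation}

\noindent\emph{Step 2: two matrix inequalities.}
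By \eqref{sums} and \eqref{dist}, the Hessian parts $X,Y$ of the jets of $U,V$
satisfy, with $z=\xi-\eta$,
\begin{equation}\label{step2}
\begin{split}
X(\xi,\xi)-Y(\eta,\eta)\le{}&\frac\ell d\big(|z^\perp|^2
+\theta\langle e,z\rangle^2\big)
-\frac{2\ell}a\langle\omega,\xi\rangle\langle e,z\rangle\\
&+\frac{Cd}\delta(|\xi|^2+|\eta|^2).
\end{split}
\end{equation}
Let $\mathcal X,\mathcal Y$ be the values of \eqref{W} on the corresponding jets
of $u,v$. By \eqref{step1}, the forms $\mathcal X-X$ and $\mathcal Y-Y$ are
bounded by $C$ and differ by at most $Cd/\delta$.

Put $t=\delta^{-1/2}$ and $S=(1+td)^2\mathcal X$. Taking $\xi=e$ and $\eta=0$ in
\eqref{step2} gives
\begin{equation}\label{See}
S(e,e)\le C\theta/d+C .
\end{equation}
Taking $\xi=(1+td)\eta$, with $\eta$ arbitrary, gives
\begin{equation}\label{SE}
\mathcal Y\ge S+\frac d\delta E,\qquad
E=\frac\kappa2(\omega\otimes e+e\otimes\omega)-C_1g,
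\end{equation}
where $\kappa=2\ell(\delta/a)(1+td)t$ satisfies $t\le\kappa\le Ct$.

\medskip
\noindent\emph{Step 3: conclusion.}
Since $u$ is a subsolution, $\lambda(S)\in\Gamma_2$ and $\sigma_2(S)\ge e^{4u(x)}$.
In particular $|S|\le\tr S$, and $\tr S$ is bounded below by a positive constant.
By \eqref{step1},
\begin{align*}
\tr S\tr E-\tr(SE)
&=\kappa\big(\langle\omega,e\rangle\tr S-S(\omega,e)\big)-(n-1)C_1\tr S\\
&\ge\big(\tfrac34\kappa-(n-1)C_1\big)\tr S-\kappa S(e,e).
\end{align*}
Fix $\delta$ so small that $\frac34\delta^{-1/2}\ge(n-1)C_1$. Then, by
\eqref{See},
\begin{align*}
\sigma_2\Big(S+\frac d\delta E\Big)
&=\sigma_2(S)+\frac d\delta\big(\tr S\tr E-\tr(SE)\big)
+\frac{d^2}{\delta^2}\sigma_2(E)\\
&\ge e^{4u(x)}-C\delta^{-3/2}\theta-o(1).
\end{align*}
Fix $\theta$ with $C\delta^{-3/2}\theta<\frac12\min_K(e^{4u}-e^{4v})$. For large
$\Lambda$, the form $S+\frac d\delta E$ has positive trace and its $\sigma_2$
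exceeds $e^{4v(y)}$. By \eqref{SE}, $\lambda(\mathcal Y)\in\Gamma_2$ and
$\sigma_2(\mathcal Y)>e^{4v(y)}$. This contradicts the fact that $v$ is a
supersolution.
\end{proof}

\subsection{Conformal classes with positive Schouten tensor}

\begin{proof}[Proof of Theorem \ref{T:uniq} ii]
We perturb $u$ by a function of itself, in the spirit of the Euclidean comparison
principle of \cite{LNW}. We may assume that $A_g>0$. Fix $\eta>0$, and take $s>0$
so small that $u-\eta<v$ in $\{0<\rho\le s\}$. Let $\Omega=\{\rho>s\}$,
$w=u-\eta$ and $h(t)=t+\frac\epsilon2e^{2t}$. On test functions,
\begin{align*}
W[h(w)]-h'W[w]={}&\big(h''-h'(h'-1)\big)\nabla w\otimes\nabla w\\
&+(h'-1)\big(\tfrac12h'|\nabla w|^2g+A_g\big).
\end{align*}
For small $\epsilon$ we have $1<h'\le2$ on $w(\bar\Omega)$, and $h''=2(h'-1)$. So
the right side is at least $c\epsilon g$, for some $c>0$. Also, for small
$\epsilon$, $h(w)\le u$ in $\Omega$ and $h(w)\le v$ on $\partial\Omega$. Thus, in
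the viscosity sense,
\[
F\big(W[h(w)]-c\epsilon g\big)\ge h'e^{2u}\ge e^{2h(w)} .
\]
Lemma \ref{L:comp} gives $u-\eta\le h(w)\le v$ in $\Omega$. Now let $\eta\to0$.
\end{proof}

\section{Non-uniqueness}\label{S:nonuniq}

In this section $n\ge6$, $5\le k\le n$ and $m=n-2$. We write $e^{i\vartheta}x$
for the rotation of $x\in\RR^2$ through the angle $\vartheta$.

\subsection{An algebraic lemma}

\begin{lem}\label{L:alg}
There exist a one-parameter group $R_\vartheta$ in $SO(m)$, a symmetric matrix
$D$ commuting with it, a linear map $B$ from $\RR^2$ to trace-free symmetric
matrices with $B(e^{i\vartheta}x)=R_\vartheta B(x)R_\vartheta^{-1}$, and numbers
$0<p_1<p_2$, such that $Z(p)=D+pB(e_1)+\frac12p^2I$ has the following properties.
\begin{itemize}
\item[(a)] $\lambda(Z(p))\notin\Gamma_{k-2}$ for $0\le p\le p_2$, and
$\lambda(Z(p_2))\notin\bar\Gamma_{k-2}$.
\item[(b)] $Z(p_1)$ is non-negative definite and has rank $k-3$.
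\item[(c)] $\frac d{dp}\sigma_{k-2}(Z(p))=0$ at $p=p_1$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Case $k<n$.} Let $l=n-k\ge1$. Let $R_\vartheta$ rotate the first two
coordinates through $\vartheta/2$, and put
\begin{gather*}
B(x)=-(l+1)\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix}\oplus0,\\
2D=\diag(2l+1,2l+1,\underbrace{-1,\ldots,-1}_{l},\underbrace{0,\ldots,0}_{k-4}).
\end{gather*}
Then $2Z(p)$ is diagonal. Its entries are $(p+1)(p+2l+1)$, the number $p^2$
repeated $k-4$ times, and the entries of
\[
\nu=\big((p-1)(p-2l-1),\underbrace{p^2-1,\ldots,p^2-1}_{l}\big).
\]
Take $p_1=1$ and $p_2=\frac54$. Property (b) is clear. One computes
\[
\sigma_1(\nu)=(l+1)(p-1)^2,\qquad
\sigma_2(\nu)=\tfrac12l(l+1)(p-1)^2(p+1)(p-3).
\]
At $p=1$, the derivative of $\sigma_{k-2}(2Z)$ is the product of the $k-3$
positive entries times the derivative of $\sigma_1(\nu)$. This proves (c).

If $\lambda(Z(p))$ lay in $\Gamma_{k-2}$ (or its closure), then deleting $k-4$
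entries would show that $(p^2,\nu)$ lies in $\Gamma_2$ (or its closure). Here we
use $k\ge5$, so that one entry $p^2$ is available. But
\[
\sigma_2(p^2,\nu)=\tfrac12(l+1)(p-1)^2\big[2p^2-l(p+1)(3-p)\big],
\]
and on $[0,\frac54]$ the bracket is at most $3p^2-2p-3<0$. This proves (a).

\emph{Case $k=n$.} Now $m\ge4$. Let $R_\vartheta$ rotate the first two
coordinates through $\vartheta$. Regarding $\RR^2$ as a subspace of $\RR^m$, put
\[
2B(x)=xb^T+bx^T,\quad b=e_3+\sqrt{18}\,e_4,\quad
2D=\diag(12,12,-1,1,\ldots,1).
\]
Then $2Z(p)$ is the direct sum of a positive diagonal matrix and
\[
\begin{pmatrix}p^2+12&p&\sqrt{18}\,p\\p&p^2-1&0\\\sqrt{18}\,p&0&p^2+1\end{pmatrix},
\]
whose determinant is $(p^2-2)^2(p^2-3)$. At $p=\sqrt2$ its lower $2\times2$ block
is positive definite. Since $k-2=m$, properties (a)--(c) hold with $p_1=\sqrt2$
and $p_2=\frac32$.
\end{proof}

\subsection{The metric}

For $(x,y)\in\RR^2\times\TT^m$ with $r=|x|$ small, let
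\[
g=|dx|^2+G_{ij}(x)\,dy^idy^j,\qquad G(x)=I+2(1-\beta r^2)B(x)+2r^2D'.
\]
The number $\beta$ and the symmetric matrix $D'$, which will commute with
$R_\vartheta$, are chosen below. The maps
\begin{equation}\label{isom}
(x,y)\mapsto(e^{i\vartheta}x,R_\vartheta y+y_0)
\end{equation}
are isometries of the universal cover, and their orbits are the level sets of
$r$.

Put $S_a=\frac12G^{-1}\partial_aG$ for $a=1,2$. The Ricci tensor has no mixed
components. Its base block is $-\partial_a\tr S_b-\tr(S_aS_b)$, and its fibre
block, as an endomorphism, is $-\sum_a(\partial_aS_a+(\tr S_a)S_a)$. Hence the
fibre block $A^f$ of the Schouten tensor satisfies
\begin{equation}\label{Af}
-A^f=\frac1{2(n-2)}\Big(G^{-1}\Delta G-\frac{\tr(G^{-1}\Delta G)}{n-1}I\Big)
+\mathcal Q,
\end{equation}
where $\mathcal Q$ is a universal quadratic expression in $S_1,S_2$. In our case
$\Delta G=8D'-16\beta B(x)$ and $S_a(0)=B(e_a)$. The matrix $\mathcal Q(0)$ is a
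combination of $I$ and $\sum_aB(e_a)^2$. So it is symmetric, commutes with
$R_\vartheta$, and does not depend on $D'$ or $\beta$. The map
$D'\mapsto D'-\frac{\tr D'}{n-1}I$ is invertible because $m\ne n-1$. We can
therefore fix $D'$, independently of $\beta$, so that
\[
-A^f(0)=D .
\]

For $u=u(r)$ and $p=u'(r)$, the tensor $W[u]$ is block diagonal. At $x=re_1$ its
base and fibre blocks are
\begin{equation}\label{blocks}
\begin{split}
W^b&=\diag\Big(u''-\tfrac12p^2,\ \frac pr+\tfrac12p^2\Big)-A^b,\\
Z(r,p)&=pS_1+\tfrac12p^2I-A^f ,
\end{split}
\end{equation}
where $A^b$ is the base block of $A_g$. By \eqref{isom} it suffices to compute at
such points. Note that $Z(0,p)=Z(p)$.

Let $H(r,p)=\sigma_{k-2}(Z(r,p))$. By Lemma \ref{L:alg},
$H(0,p_1)=H_p(0,p_1)=0$. Let $\mathcal L$ be the differential of $\sigma_{k-2}$
at $Z(p_1)$. Then $\mathcal L(I)>0$ by (b), and
$\mathcal L(B(e_1))=-p_1\mathcal L(I)$ by (c). By \eqref{Af}, the term containing
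$\beta$ changes $Z(r,p)$ by $-\frac{8\beta}{n-2}rB(e_1)+O(r^2)$. Hence it changes
$H_r(0,p_1)$ by $\frac{8\beta p_1}{n-2}\mathcal L(I)$. We fix $\beta$ so large
that
\[
\gamma:=H_r(0,p_1)>0 .
\]

\subsection{Barriers along the central torus}

\begin{lem}\label{L:super}
For small $r_0>0$ and every $c\in\RR$, the function $c+p_2r$ is a supersolution
in $\{r<r_0\}$.
\end{lem}

\begin{proof}
It suffices to show that the fibre block of $W$ on a test function has
eigenvalues outside $\Gamma_{k-2}$, for then $F(W)=0$. For small $r>0$ this
follows from $\lambda(Z(p_2))\notin\bar\Gamma_{k-2}$ and continuity.

Suppose that $\varphi$ touches $c+p_2r$ from below at $(0,y_0)$. There
$\nabla_y\varphi=0$, $D_y^2\varphi\le0$ and $p:=|\nabla_x\varphi|\le p_2$. The
fibre block of $W[\varphi]$ is
\[
D_y^2\varphi+B(\nabla_x\varphi)+\tfrac12p^2I+D\le R_\vartheta Z(p)R_\vartheta^{-1}
\]
for a suitable $\vartheta$. Now apply Lemma \ref{L:alg}(a).
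\end{proof}

\begin{lem}\label{L:sub}
For each $c_1\in\RR$ there are $\Lambda,r_0>0$ such that, with
$\psi(r)=p_1r+\frac\Lambda2r^2$, the function $c+\psi$ is a subsolution in
$\{r<r_0\}$ for every $c\le c_1$.
\end{lem}

\begin{proof}
No $C^2$ function touches $c+\psi$ from above on $\{r=0\}$, so we need only
consider $r>0$. By \eqref{blocks}, as $r\to0$,
\[
r\tr W^b\to p_1,\qquad r\det W^b\to p_1(\Lambda-c_0),
\]
where $c_0$ does not depend on $\Lambda$. Take $\Lambda>c_0$. Writing
$Z=Z(r,p_1+\Lambda r)$, we have
\[
\sigma_j(W)=\det W^b\,\sigma_{j-2}(Z)+\tr W^b\,\sigma_{j-1}(Z)+\sigma_j(Z),
\]
with $\sigma_0=1$ and $\sigma_{-1}=0$. For $1\le j\le k-1$, Lemma \ref{L:alg}(b)
gives
\[
r\sigma_j(W)\to
p_1\big[(\Lambda-c_0)\sigma_{j-2}(Z(p_1))+\sigma_{j-1}(Z(p_1))\big]>0 .
\]
Next, $\sigma_{k-2}(Z)=\gamma r+O(r^2)$. Since $Z$ is within $O(r)$ of a matrix
of rank $k-3$, both $\sigma_{k-1}(Z)$ and $\sigma_k(Z)$ are $O(r^2)$. Therefore
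\[
\sigma_k(W)\to p_1(\Lambda-c_0)\gamma .
\]
Choose $\Lambda$ so that this limit exceeds $e^{2kc_1}$, and then take $r_0$
small.
\end{proof}

\subsection{Proof of Theorem \ref{T:nonuniq}}

We take $M=\{r\le R\}$ with $R$ small, and first find a strict subsolution. Let
$u=Pr+\frac N2r^2$ with $P\ge1$, and let $R\le1/N$, so that $P\le u'\le P+1$. By
\eqref{blocks}, the fibre eigenvalues of $W[u]$ are at least
$\frac12u'^2-Cu'-C$, and the base eigenvalues are at least $N-(P+1)^2-C$.
Choosing $P$ large and then $N$ large, we get $W[u]\ge2g$ for $0<r\le R$. There
is no test function from above on $\{r=0\}$. So $u-c$ is a strict subsolution for
large $c$, and Theorem \ref{T:struct} provides locally Lipschitz solutions $u^+$
and $u^-$.

The solution $u^+$ depends only on $r$. Indeed, lift it to the universal cover
and take the supremum of its compositions with the isometries \eqref{isom}. The
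result is the continuous function $r\mapsto\max_{\{|x|=r\}}u^+$. It is a
subsolution, being a supremum of subsolutions, and it descends to $M^\circ$. By
maximality it equals $u^+$.

Suppose that $u^+=u^-=u(r)$. Take $\psi$ from Lemma \ref{L:sub} with
$c_1=u(0)+1$. Since $p_1<p_2$, there is $r_1\in(0,R)$, smaller than the radii in
Lemmas \ref{L:super} and \ref{L:sub}, with $\psi(r_1)<p_2r_1$. Hence at least one
of the inequalities
\[
u(r_1)>u(0)+\psi(r_1),\qquad u(r_1)<u(0)+p_2r_1
\]
holds. Let $\epsilon>0$ be small.

In the first case, replace $u$ in $\{r<r_1\}$ by $\max(u,\,u(0)+\epsilon+\psi)$.
This function agrees with $u$ near $\{r=r_1\}$, so we obtain a subsolution in
$M^\circ$. It exceeds $u^+$ on $\{r=0\}$, contrary to Theorem
\ref{T:struct}~\emph{ii}.

In the second case, replace $u$ in $\{r<r_1\}$ by
$\min(u,\,u(0)-\epsilon+p_2r)$. We obtain a supersolution satisfying \eqref{BC}.
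It is smaller than $u^-$ on $\{r=0\}$, contrary to Theorem
\ref{T:struct}~\emph{iii}.

Hence $u^+\ne u^-$. \qed

\end{document}
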